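\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{Entropy and the Bernoulli property for box-ball systems in every space-time direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ergodic behaviour, in every space-time direction, of the box-ball system with box capacity $J$ and carrier capacity $K$, under any i.i.d.\ invariant measure with non-trivial dynamics. The shift by $x$ sites and $t$ time steps has the Kolmogorov property whenever $(x,t)\neq(0,0)$. Its entropy is $\sum_ks_k|x-v_kt|$, where $v_k$ and $s_k$ are the effective speed and entropy density of solitons of size $k$. It is Bernoulli if $x/t$ is not a soliton speed, and otherwise it is not even loosely Bernoulli. The speeds of generalised hydrodynamics are therefore isomorphism invariants, and we use this to classify the systems with truncated geometric marginals up to isomorphism. For the original box-ball system, we prove the entropy formula for every subcritical, spatially ergodic invariant measure with finite mean current. The proofs combine the duality of Croydon and Sasada with a representation of the commuting box-ball dynamics as an abelian sandpile.
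\end{abstract}

\maketitle

\section{Introduction}

The box-ball system BBS($J$,$K$) of \cite{TM}, where $J,K\in\N\cup\{\infty\}$, is built from the map
\[F_{J,K}(a,b):=\bigl(a+\min\{b,J-a\}-\min\{a,K-b\},\ b-\min\{b,J-a\}+\min\{a,K-b\}\bigr).\]
A configuration $\eta\in\{0,\dots,J\}^\Z$ lists the number of balls in each box. It is updated by a carrier that travels from left to right and leaves box $n$ holding $W_n\leq K$ balls:
\begin{equation}\label{rule}
((T\eta)_n,W_n)=F_{J,K}(\eta_n,W_{n-1}).
\end{equation}
The soliton cellular automaton of \cite{TS} is the case $J=1$, $K=\infty$.

Croydon and Sasada \cite{CS} defined $T$ on infinite configurations by singling out a canonical solution $W$ of \eqref{rule}. They showed that the current at the origin evolves as a BBS($K$,$J$) configuration, with the roles of $T$ and the left-shift $\theta$ exchanged, and they found all independent and identically distributed (i.i.d.) invariant measures. By this duality and \cite[Theorems 4.7 and 4.9]{CS}, every such measure for which $T$ is not simply $\theta^{-1}$ reduces, through an affine relabelling of the box contents, to the following case: $J<K\leq\infty$ and $\eta\sim\mu_J^{\otimes\Z}$, where
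\begin{equation}\label{mu}
\mu_L(a)\propto\alpha^a\beta^{\iota(a)},\qquad 0\leq a\leq L,\qquad \iota(a):=\one_{\{a\text{ odd}\}}.
\end{equation}
Here $\alpha\in(0,1]$, with $\alpha<1$ if $K=\infty$, and $\beta>0$, with $\beta=1$ unless $J,K\in2\N\cup\{\infty\}$. We work in this setting unless stated otherwise.

Under these measures the current is i.i.d., so that $T$, like $\theta$, is a Bernoulli shift \cite{CKST,CS}. This says little about the solitons, because a Bernoulli shift has no invariant other than its entropy. The two coordinate directions are also special, in that all solitons pass the observer from the same side. An observer moving at an intermediate speed is overtaken by the large solitons and overtakes the small ones, and duality does not describe what is seen.

The expected description comes from generalised hydrodynamics, in which solitons of size $k$ have an effective speed $v_k$ and an entropy density $s_k$; see \cite{KMP}. For $J=1$, rigorous results include the speeds of tagged solitons \cite{FNRW}, their fluctuations \cite{OSS}, and a hydrodynamic limit \cite{CSg}. (See \cite{AN} for the Toda lattice.) Our aim is to show that the same quantities govern the ergodic theory of the $\Z^2$-action $(\theta,T)$, and that the speeds can be recovered from this action as an abstract measure-preserving system.

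In Section \ref{iidsec} we associate with $(\alpha,\beta)$ a decreasing sequence $(a_k)_{k\geq0}$ of slot densities, with limit $a_\infty$, and entropies $h_k>0$. When $\beta=1$, writing $[n]:=1+\alpha+\dots+\alpha^{n-1}$, these are
\begin{equation}\label{explicit}
a_k=\frac{1+\alpha^{k+1}}{(1+\alpha)[k+1]},\qquad h_k=-\log(1-q_k)-\frac{q_k\log q_k}{1-q_k},\qquad\text{where }q_k=\frac{\alpha^k}{[k+1]^2}.
\end{equation}
In every case we set
\begin{equation}\label{vs}
b_k:=\sum_{i=1}^k\frac{1}{a_{i-1}a_i},\qquad v_k:=\frac{a_Kb_{k\wedge K}}{a_Jb_{k\wedge J}},\qquad s_k:=h_ka_ka_Jb_{k\wedge J}.
\end{equation}
Thus $v_k$ is constant for $k\leq J$, strictly increasing for $J\leq k\leq K$, and constant for $k\geq K$. We write $\Ent$ for Kolmogorov--Sinai entropy.

\begin{thm}\label{main}
Let $J<K\leq\infty$, let $\mu_J$ be as at \eqref{mu}, and let $(x,t)\in\Z^2\backslash\{(0,0)\}$. The following hold under $\mu_J^{\otimes\Z}$.\\
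(a) The map $\theta^xT^t$ has the Kolmogorov property.\\
(b) Its entropy is
\begin{equation}\label{pesin}
\Ent(\theta^xT^t)=\sum_{k=1}^\infty s_k\,|x-v_kt|.
\end{equation}
(c) If $x\neq v_kt$ for every $k$, then $\theta^xT^t$ is isomorphic to a Bernoulli shift.\\
(d) If $x=v_kt$ for some $k$, then $\theta^xT^t$ is not loosely Bernoulli. In particular, it is not isomorphic to a Bernoulli shift.
\end{thm}

\begin{rem}
Consider BBS($1$,$\infty$) with ball density $p=\alpha/(1+\alpha)<\frac12$. Each $v_k$ is a non-constant rational function of $p$ with rational coefficients. Hence every direction is Bernoulli if $p$ is transcendental, while infinitely many directions are not if $p$ is rational. For $p=\frac14$ we have $v_1=\frac45$, so $\theta^4T^5$ is Kolmogorov but not Bernoulli. For BBS($1$,$K$) with the uniform measure, $v_k=k(k+1)(k+2)/(3(K+1))$ for $k\leq K$. So $\theta T$ is Bernoulli except when $K=7,19,39,\dots$.
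\end{rem}

Formula \eqref{pesin} gives the directional entropy of Milnor \cite{Milnor}, and its corners are exactly the soliton speeds. This leads to a converse of the duality theorem.

\begin{crl}\label{rigid}
Consider triples $(J,K,\alpha)$ with $J\neq K$ and $\alpha\in(0,1]$, where $\alpha<1$ if a capacity is infinite, and take $\beta=1$. The $\Z^2$-actions $(\theta,T)$ given by different triples are not measurably isomorphic. If one also allows $\theta$ and $T$ to be exchanged, then $(J,K,\alpha)$ is equivalent only to itself and to $(K,J,\alpha)$.
\end{crl}

The entropy formula does not depend on independence. We prove this for the original model, whose invariant measures form a very large class \cite{FNRW}. Slots and soliton components are defined in Section \ref{detsec}.

\begin{thm}\label{general}
Let $J=1$ and $K=\infty$. Let $\mathbf{Q}$ be a probability measure that is stationary and ergodic under $\theta$ and invariant under $T$, has ball density less than $\frac12$, and makes $W_0$ integrable. Then \eqref{pesin} holds under $\mathbf{Q}$, where in \eqref{vs} we take $a_k$ to be the density of $k$-slots and $h_k$ to be the entropy rate of the $k$th soliton component.
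\end{thm}

The closest earlier results that we know of concern hard rods. Sinai \cite{Sinai} proved the Kolmogorov property for a class of hard rod gases, and Aizenman, Goldstein and Lebowitz \cite{AGL} proved the Bernoulli property when the effective velocities are bounded away from zero. The dichotomy between (c) and (d) parallels the one for random walk in random scenery, where the recurrent case is Kalikow's theorem \cite{Kal}; see also \cite{Rud,dHS}. Those theorems concern skew products, and do not apply directly here: each soliton size supplies a scenery, but the motion of each scenery depends on all of them.

The proofs have three ingredients. First, duality identifies BBS($J$,$K$) with the joint action of the commuting maps $T_J$ and $T_K$ of BBS($1$,$J$) and BBS($1$,$K$). Secondly, the maps $T_L$ act as the addition operators of an abelian sandpile, and the displacements of the soliton components form the unique solution of a tridiagonal system of inequalities (Theorem \ref{sandpile}). This tells us which initial data can influence a given space-time point. Thirdly, the same system shows that an extra soliton of size $l$ has no effect before it reaches the observer, and acts exactly as $T_l^{\pm2}$ afterwards. This gives the Kolmogorov property by an argument in the style of Hopf.

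\begin{rem}
The soliton components that we use are a version, valid at all densities, of the slot decomposition of \cite{FNRW}. That decomposition is closely related to the $10$-elimination \cite{KNTW} and to rigged configurations \cite{IKT,MSSS}, and our recursive presentation follows the skip maps of \cite{Suda}. It is known from these works that the dynamics shift each component; see \cite{MT} for a linearisation with larger boxes. For $J=1$ and $\alpha<1$, the law of the components is given in \cite{FG,Suda}, and the speeds $v_k$ are those of \cite{FNRW,KMP}. We prove the forms of these facts that we need.
\end{rem}

Section \ref{detsec} is deterministic, and leads up to Theorem \ref{sandpile}. In Section \ref{iidsec} we express the i.i.d.\ measures in soliton coordinates. Section \ref{entsec} proves Theorem \ref{main}(b), Theorem \ref{general} and Corollary \ref{rigid}. Parts (a) and (c) of Theorem \ref{main} are proved in Section \ref{ksec}, and part (d) in Section \ref{nonsec}.

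\section{The commuting dynamics as an abelian sandpile}\label{detsec}

\subsection{Boxes of capacity one}

We write a configuration as $\omega\in\{-1,1\}^\Z$, with $1$ for a ball, and define its path by $S_0=0$ and $S_n-S_{n-1}=\omega_n$. If $K<\infty$, let $\Omega$ be the set of $\omega$ for which $S$ is unbounded on each half-line. If $K=\infty$, let $\Omega$ be the smaller set on which
\begin{equation}\label{domain}
S_n\to\mp\infty\quad\text{and}\quad\frac{\min_{i\leq n}S_i}{S_n}\to1\qquad\text{as }n\to\pm\infty.
\end{equation}
For $\omega\in\Omega$ and finite $L\geq0$, the recursion
\[W_n=\min\{\max\{W_{n-1}+\omega_n,0\},L\}\]
has a unique solution $W^{(L)}(\omega)$, since any two loads merge once $S$ has varied by more than $L$. If $K=\infty$ we also allow $L=\infty$, and take the smallest solution, $W^{(\infty)}_n=S_n-\min_{i\leq n}S_i$.

Call $n$ an \emph{$L$-slot} if $W^{(L)}_n=W^{(L)}_{n-1}$. The BBS($1$,$L$) map $T_L$ keeps $\omega_n$ at the $L$-slots and reverses it elsewhere. In particular, $T_0$ is the identity, $T_1=\theta^{-1}$, and $n$ is a $1$-slot if and only if $\omega_{n-1}=\omega_n$. Up to a constant, the path of $T_L\omega$ is $S-2W^{(L)}$. Hence $T_L$ preserves $\Omega$, as does reflection, and $T_L$ is a bijection of $\Omega$ by \cite[Propositions 2.5, 2.20 and 2.24]{CS}.

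\begin{lmm}\label{yb}
For distinct $L,M\geq1$ we have $T_LT_M=T_MT_L$ on $\Omega$, and
\[F_{L,M}\bigl(W^{(L)}_0(\omega),W^{(M)}_0(T_L\omega)\bigr)=\bigl(W^{(L)}_0(T_M\omega),W^{(M)}_0(\omega)\bigr).\]
\end{lmm}
\begin{proof}
The maps $F_{L,M}$ are the combinatorial $R$-matrices of type $A^{(1)}_1$, and satisfy the Yang--Baxter equation \cite{IKT}. This means that if two empty carriers cross a finite interval in either order, then the final configuration is the same, and the two pairs of final loads are related by $F_{L,M}$. Apply this to intervals $(-N,n]$. As $N\to\infty$, the first carrier agrees with the true one from a site that tends to $-\infty$, and hence so does the second. If a capacity is infinite, take $-N$ to be an $\infty$-slot of $\omega$, so that the first carrier is exact from the start.
\end{proof}

Let $G$ be the free abelian group generated by $(T_L)_{1\leq L\leq K}$, including $T_\infty$ if $K=\infty$. It acts on $\Omega$. We write $g=\prod_LT_L^{g_L}$, with $g_L=0$ for $L>K$, and $|g|=\sum_L|g_L|$. Let $g\mapsto g'$ be the homomorphism that sends $T_L$ to $T_{L-1}$, and let $g^{(k)}$ be its $k$th iterate.

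\subsection{Soliton components}

List the $1$-slots of $\omega$ as $\dots<n_0\leq0<n_1<\cdots$, and set $\omega'_j:=\omega_{n_j}$. Since $\omega$ alternates between slots, there are integers $\zeta(j)\geq0$ such that
\begin{equation}\label{gap}
n_{j+1}-n_j=1+2\zeta(j)+\one_{\{\omega'_j\neq\omega'_{j+1}\}}.
\end{equation}
Set $r:=-n_0$. The path of $\omega'$ is a time change of $S$, up to a bounded error. So $\omega\mapsto(\omega',\zeta,r)$ is a bijection from $\Omega$ to the set of triples with $\omega'\in\Omega$, $\zeta\in\Z_+^\Z$ and $0\leq r\leq2\zeta(0)+\one_{\{\omega'_0\neq\omega'_1\}}$.

\begin{lmm}\label{step}
Let $L\geq1$ and $\omega\in\Omega$.\\
(a) For $n_j\leq n<n_{j+1}$, we have $W^{(L)}_n(\omega)=\one_{\{\omega_n=1\}}+W^{(L-1)}_j(\omega')$. The $L$-slots of $\omega$ are those $n_j$ for which $j$ is an $(L-1)$-slot of $\omega'$.\\
(b) Let $e=1$ if $0$ is an $L$-slot of $\omega$, and $e=0$ otherwise. Then
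\[(T_L\omega)'=T_1^eT_{L-1}\omega',\qquad\zeta(T_L\omega)=\zeta(\cdot-e),\qquad r(T_L\omega)=-n_{-e}-\one_{\{n_{-e}\text{ is an $L$-slot}\}}.\]
\end{lmm}
\begin{proof}
(a) Away from the $1$-slots, the first term on the right changes by $\omega_n$ and the second is constant. At $n_j$, the first term is constant, and the second changes by $\omega'_j$ unless the sum would leave $[0,L]$. Thus the right-hand side solves the carrier recursion, with the stated slots. If $L=\infty$, it vanishes at sites arbitrarily far to the left, and so it is the smallest solution.

(b) The map $T_L$ reverses the product $\omega_{n-1}\omega_n$ when exactly one of $n-1,n$ is an $L$-slot. Let $[u,v]$ be a maximal interval of $L$-slots, possibly infinite. Its sites are $1$-slots, and $v+1$ is not, since otherwise it would be an $L$-slot. Hence the $1$-slots of $T_L\omega$ are the sites
\[\tilde n_j:=n_j+\one_{\{n_j\text{ is an $L$-slot}\}}.\]
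The sign of $T_L\omega$ at $\tilde n_j$ equals its sign at $n_j$, which is $(T_{L-1}\omega')_j$ by (a).

If the $j$th gap grows by one, then $j+1$ is an $(L-1)$-slot of $\omega'$ and $j$ is not. So $\omega'_j=\omega'_{j+1}$, and the gap was odd. If it shrinks by one, then $j$ is an $(L-1)$-slot and $j+1$ is not. So $\omega'_j\neq\omega'_{j+1}$, and the gap was even. In both cases $\zeta(j)$ is unchanged. Finally, the last $\tilde n_j$ in $(-\infty,0]$ is $\tilde n_{-e}$.
\end{proof}

Let $\omega^{(0)}:=\omega$, and let $(\omega^{(k)},\zeta_k,r_k)$ be the triple associated with $\omega^{(k-1)}$. We call $\zeta_k$ the \emph{$k$th soliton component}. By Lemma \ref{step}(a), the sites of $\omega^{(k)}$ correspond to the $k$-slots of $\omega$. Put $\delta_k:=\one_{\{\omega^{(k)}_0\neq\omega^{(k)}_1\}}$. The variable $r_k$ takes its largest possible value exactly when $1$ is a $1$-slot of $\omega^{(k-1)}$, that is, when $\delta_{k-1}=0$. Therefore
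\begin{equation}\label{rbound}
0\leq r_k\leq2\zeta_k(0)+\delta_k-\delta_{k-1}.
\end{equation}

Set $c_1(T_L,\omega):=e$, as in Lemma \ref{step}(b). This extends to a cocycle on $G$, meaning that $c_1(gu,\omega)=c_1(g,u\omega)+c_1(u,\omega)$. To see this, we need the values obtained for $T_LT_M$ and $T_MT_L$ to agree. They do if $\zeta(\omega)$ is not periodic, by Lemmas \ref{yb} and \ref{step}(b). Both values depend only on $(\omega_n)_{n\leq0}$, so we can reduce to that case by changing $\omega$ at positive sites. Now define further cocycles by $c_0:=0$ and
\[c_{k+1}(g,\omega):=c_k\bigl(T_1^{c_1(g,\omega)}g',\omega'\bigr),\qquad k\geq1.\]
Write $c_k=c_k(g,\omega)$. Iterating Lemma \ref{step}(b) gives
\begin{equation}\label{iterate}
(g\omega)^{(k)}=T_1^{c_k}g^{(k)}\omega^{(k)},\qquad\zeta_k(g\omega)=\zeta_k(\cdot-c_k),\qquad c_{k+1}=c_1\bigl(T_1^{c_k}g^{(k)},\omega^{(k)}\bigr).
\end{equation}
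In particular $|c_k|\leq k|g|$, and for $n\geq0$ the number of $k$-slots in $(-n,0]$ is $c_k(T_1^n,\omega)$. Let $Z_k:\Z\to\Z$ be given by $Z_k(0)=0$ and $Z_k(d)-Z_k(d-1)=\zeta_k(-d)$.

\begin{prp}\label{betheprp}
For all $g\in G$, $\omega\in\Omega$ and $k\geq1$,
\begin{equation}\label{bethe}
r_k(g\omega)-r_k(\omega)=2c_k-c_{k-1}-c_{k+1}+2Z_k(c_k)-g_k.
\end{equation}
\end{prp}
\begin{proof}
The identity at level $k$ is the identity at level one for the pair $(T_1^{c_{k-1}}g^{(k-1)},\omega^{(k-1)})$, in which the exponent of $T_1$ is $c_{k-1}+g_k$. Both sides are cocycles, so we may take $k=1$ and $g=T_L$. By \eqref{gap} and \eqref{iterate},
\begin{align*}
n_0-n_{-1}&=2+2\zeta(-1)-\one_{\{0\text{ is a $1$-slot of }\omega'\}},\\
c_2&=e\one_{\{0\text{ is a $1$-slot of }\omega'\}}+\one_{\{n_{-e}\text{ is an $L$-slot of }\omega\}}-\one_{\{L=1\}}.
\end{align*}
Substituting these into the last formula of Lemma \ref{step}(b) gives \eqref{bethe}.
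\end{proof}

\begin{lmm}\label{top}
Suppose $K=\infty$, and fix $\omega\in\Omega$, $g\in G$ and $C<\infty$. For all large $k$, every site of $[-Ck,Ck]$ is an $\infty$-slot of $\omega^{(k)}$. Consequently, for all large $k$, we have $\omega^{(k)}_0=-1$, $r_k=\zeta_k(0)=\delta_k=0$, and $c_{k+1}-c_k=g_\infty$.
\end{lmm}
\begin{proof}
Consider the interval spanned by the first $\lceil Ck\rceil+2$ $\infty$-slots of $\omega$ on each side of the origin. By \eqref{domain}, $W^{(\infty)}=o(k)$ there. So for large $k$ we have $W^{(k)}=W^{(\infty)}$ on this interval, and its $k$-slots are $\infty$-slots. The first claim follows from Lemma \ref{step}(a). For the claim about $c_{k+1}-c_k$ it is enough to consider generators, and for these it follows from \eqref{iterate} and $|c_k|\leq k$.
\end{proof}

\subsection{The initial value problem}

For finite $k\leq K$, define the \emph{$k$th tape} by
\[y_k(i):=\zeta_k(i)\quad\text{if }k<K,\qquad y_K(i):=\bigl(\zeta_K(i),\omega^{(K)}_i,\omega^{(K)}_{i+1}\bigr)\quad\text{if }K<\infty.\]
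The tapes and the numbers $r_k$ together determine $\omega$; when $K=\infty$ this uses Lemma \ref{top}. The variable
\[\Xi(\omega):=(r_k,y_k(0))_{k\leq K}\]
takes countably many values. It determines $\omega^{(k)}_0$ and $\omega^{(k)}_1$ for $k\leq K$. Hence it determines $W^{(L)}_0=\sum_{k<L}\one_{\{\omega^{(k)}_0=1\}}$ for $L\leq K$.

\begin{thm}\label{sandpile}
Let $g\in G$ and $\omega\in\Omega$. Consider integers $(d_k)_{0\leq k\leq K+1}$, with $d_0=0$, for which there are $\epsilon_k\in\{0,1\}$ such that, for all finite $k$ with $1\leq k\leq K$,
\begin{equation}\label{system}
0\leq r_k+2d_k-d_{k-1}-d_{k+1}+2Z_k(d_k)-g_k\leq2\zeta_k(-d_k)+\epsilon_k-\epsilon_{k-1},
\end{equation}
and such that the following boundary condition holds:\\
(i) if $K<\infty$, then $d_{K+1}=c_1(T_1^{d_K},\omega^{(K)})$ and $\epsilon_K=\one_{\{\omega^{(K)}_{-d_K}\neq\omega^{(K)}_{1-d_K}\}}$;\\
(ii) if $K=\infty$, then $d_{k+1}-d_k=g_\infty$ and $\epsilon_k=0$ for all large $k$.\\
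The only such sequence is $d_k=c_k(g,\omega)$. The tapes of $g\omega$ are $y_k(\cdot-d_k)$, and $r_k(g\omega)$ is the middle expression in \eqref{system}.
\end{thm}
\begin{proof}
The choice $d_k=c_k(g,\omega)$, $\epsilon_k=\delta_k(g\omega)$ has all the stated properties, by \eqref{rbound}--\eqref{bethe} and Lemma \ref{top}. Note here that $g^{(K)}$ is the identity when $K<\infty$.

For uniqueness, let $(d,\epsilon)$ and $(\bar d,\bar\epsilon)$ be solutions. Put $D_k:=d_k-\bar d_k$ and $Q_k:=D_{k+1}-D_k+\epsilon_k$. If $D_k>0$, then $Z_k(d_k)-Z_k(\bar d_k)\geq\zeta_k(-d_k)$. Subtracting the lower bound for $\bar d$ from the upper bound for $d$ then gives $2D_k-D_{k-1}-D_{k+1}\leq\epsilon_k-\epsilon_{k-1}$. That is,
\begin{equation}\label{convex}
D_k>0\quad\Longrightarrow\quad Q_k\geq Q_{k-1}.
\end{equation}
Suppose $D_{l-1}\leq0<D_l$ for some $l\leq K$. Then $Q_{l-1}\geq1$. By induction, $Q_k\geq1$ and $D_{k+1}\geq D_k>0$ for all finite $k$ with $l\leq k\leq K$.

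If $K=\infty$, this contradicts (ii). If $K<\infty$, the function $d\mapsto c_1(T_1^d,\omega^{(K)})$ has increments in $\{0,1\}$, and its increment from $d_K-1$ to $d_K$ is $1-\epsilon_K$. So $D_{K+1}\leq D_K-\epsilon_K$, which means $Q_K\leq0$, again a contradiction. Thus $D_k\leq0$ for all $k\leq K$. By symmetry, $d=\bar d$.
\end{proof}

\begin{rem}
Think of $k$ as a site that can receive $r_k$ more grains without toppling. The map $T_L$ adds a grain at site $L$. When site $k$ topples, it sends a grain to each neighbour, discards $2\zeta_k(-1)$ grains, and advances its tape by one place. Then $c_k$ counts topplings, and \eqref{rbound} excludes the forbidden subconfigurations of Dhar \cite{Dhar}.
\end{rem}

\begin{crl}\label{local}
Let $g\in G$, $\omega\in\Omega$ and $c_k=c_k(g,\omega)$.\\
(a) Suppose $\tilde\omega\in\Omega$ satisfies $\Xi(\tilde\omega)=\Xi(\omega)$, and each of its tapes $\tilde y_k$ agrees with $y_k$ between $0$ and $-c_k$ inclusive. Then $c_k(g,\tilde\omega)=c_k$ for $k\leq K$, and $\Xi(g\tilde\omega)=\Xi(g\omega)$.\\
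(b) Let $l\leq K$ be finite and $i\geq1$. Let $\Psi_i\omega$ be obtained by adding one to $\zeta_l(-i)$ and keeping all other coordinates. Then $\Xi(g\Psi_i\omega)=\Xi(g\omega)$ if $c_l<i$, and $\Xi(gT_l^2\Psi_i\omega)=\Xi(g\omega)$ if $c_l>i$.\\
(c) Suppose $K=\infty$, $g_\infty\neq0$, and $g_k=0$ for all finite $k>l$. If $g_\infty c_l\geq0$, then $g_\infty c_k\geq0$ for all $k\geq l$.
\end{crl}
\begin{proof}
The conditions that Theorem \ref{sandpile} imposes on $d$ involve $y_k$ only between $0$ and $-d_k$. This gives (a) and the first part of (b). If $c_l>i$, then $\Psi_i$ adds $2$ to $2Z_l(c_l)$ and changes nothing else in these conditions. This is cancelled by adding $2$ to $g_l$, which proves the second part.

For (c), compare $c$ with the zero solution, which corresponds to the identity element. The two systems coincide at levels $k>l$, so \eqref{convex} holds there with $D=-\mathrm{sgn}(g_\infty)c$. If $D$ became positive above level $l$, it would be non-decreasing from then on. This is impossible, since its increments are eventually $-|g_\infty|$.
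\end{proof}

\section{I.i.d.\ configurations in soliton coordinates}\label{iidsec}

Let $\PP$ be the law under which the pairs $(\omega_{2n-1},\omega_{2n})$ are independent, and each value of a pair that contains $i$ balls has weight $\alpha^i\beta^{\iota(i)}$. Then $\PP(\Omega)=1$. Call a capacity $L\geq1$ \emph{admissible} if $\beta=1$ or $L\in2\N\cup\{\infty\}$. As before, $L=\infty$ is allowed only if $K=\infty$.

\begin{prp}\label{dual}
If $L$ is admissible, then $T_L$ preserves $\PP$, and $W^{(L)}_0\sim\mu_L$. If $L$ is also finite, then $T_L$ is Bernoulli. Moreover, $\eta_n:=W^{(J)}_0(T_J^{-n}\omega)$ defines an isomorphism from $(\Omega,\PP)$ to BBS($J$,$K$) with the measure $\mu_J^{\otimes\Z}$. It takes $T_J^{-1}$ to $\theta$, and $T_K$ to $T$.
\end{prp}
\begin{proof}
The passage of a carrier across two sites is a bijection on (pair, load) that conserves the number of balls. If $L$ is even or infinite, an odd load lies strictly between $0$ and $L$, and is unchanged by a pair containing one ball. So the states in which both counts are odd are permuted among themselves. Since the parity of the total is conserved, so is the sum of $\iota$ over the two counts.

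Thus, for admissible $L$, the product of the law of a pair with $\mu_L$ is preserved. The loads at even sites form a stationary Markov chain that can reach $0$ from every state, and so $W^{(L)}_0\sim\mu_L$. We have therefore verified the detailed balance equation of \cite{CS}, with a pair of sites in place of a box. The proofs of \cite[Lemma 3.2 and Proposition 4.2]{CS} now apply unchanged. They show that $T_L$ preserves $\PP$ and that $(W^{(L)}_0(T_L^n\omega))_{n\in\Z}$ is i.i.d. For finite $L$ this sequence determines $\omega$, by \cite[Theorem 1.1 and Corollary 2.25]{CS}.

By Lemma \ref{yb}, $W_n:=W^{(K)}_0(T_J^{-n}\omega)$ solves \eqref{rule}, with updated configuration $\eta(T_K\omega)$. It remains to check that this carrier is the canonical one. For $K<\infty$, the carrier is almost-surely unique \cite[Proposition 2.24]{CS}. For $K=\infty$, every other carrier tends to infinity as $n\to-\infty$ \cite[proof of Proposition 2.20]{CS}, whereas $W$ is stationary.
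\end{proof}

From now on we identify $\theta^xT^t$ with
\[g=T_J^{-x}T_K^t,\]
acting on $(\Omega,\PP)$. By an \emph{observable} we mean a finite-valued function of $(\Xi(u\omega))_{u\in B}$, where $B$ is a finite subset of the group generated by $T_J$ and $T_K$. Since $\Xi$ determines $\eta_0$, there is a sequence of observables whose partitions increase to the whole $\sigma$-field.

Write $\Xi_l:=((r_k,\zeta_k(0))_{k\leq l},\omega^{(l)}_0,\omega^{(l)}_1)$. The geometric law with parameter $q$ gives mass $(1-q)q^z$ to $z\in\Z_+$.

\begin{lmm}\label{law}
There are constants $q_k^0,q_k^1\in(0,1)$ such that the following holds for every finite $l$. Given $\Xi_l$, the variables $\zeta_k(i)$, for $k\leq l$ and $i\neq0$, and the two sequences $(\omega^{(l)}_n)_{n\geq1}$ and $(\omega^{(l)}_{1-n})_{n\geq1}$, are all independent. Each $\zeta_k(i)$ is geometric, with a parameter that alternates between $q_k^0$ and $q_k^1$ along each half-line. The two sequences are Markov chains whose transition probabilities lie in $(0,1)$ and have period two; up to a shift, these are the same for both chains and do not depend on $\Xi_l$. Moreover, each $\zeta_k(0)$ has an exponential tail. If $\beta=1$, then $q_k^0=q_k^1=q_k$.
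\end{lmm}
\begin{proof}
The case $l=0$ holds by the definition of $\PP$. For the induction step, write $\omega$ for $\omega^{(l)}$. Passing from $\Xi_l$ to $\Xi_{l+1}$ amounts to revealing $\omega$ on $[n_0-1,n_1]$. The length of this interval has an exponential tail, uniformly in $\Xi_l$. By the strong Markov property, the two remaining half-lines are independent. We treat the right one, the left being its mirror image.

Starting from $n_j$, let $p$ be the probability of a change of sign at the next step, and $\bar p$ that of a change back at the step after. Given the past, the probability that $\zeta(j)=z$ and $\omega'_{j+1}=\omega'_j$ is $(p\bar p)^z(1-p)$. The probability that $\zeta(j)=z$ and $\omega'_{j+1}\neq\omega'_j$ is $(p\bar p)^zp(1-\bar p)$. The product $p\bar p$ depends only on $(-1)^{n_j}\omega'_j$, which alternates with $j$ by \eqref{gap}. So the $\zeta(j)$ are independent geometric variables with alternating parameters. Independently of them, $\omega'$ is a chain of period two that changes sign with probability $p(1-\bar p)/(1-p\bar p)$.

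If $\beta=1$, this recursion and the identity $[k+2]^2-\alpha^{k+1}=[k+1][k+3]$ show that $\omega^{(k)}$ leaves $1$ with probability $1/[k+2]$, and leaves $-1$ with probability $\alpha^{k+1}/[k+2]$. The product of these is $q_{k+1}$.
\end{proof}

In particular, given $\Xi$, the half-tapes $(y_k(i))_{i>0}$ and $(y_k(i))_{i<0}$, $k\leq K$, are all independent. (For $K=\infty$, let $l\to\infty$.) Let $m_k$ and $h_k$ be the mean and the entropy of the geometric law, each averaged over the two parameters $q_k^0,q_k^1$. Let $a_k$ be the density of $k$-slots in $\omega$. It is a positive constant, since $\PP$ is ergodic under $T_1^2$, and $a_0=1$. When $\beta=1$, we have $a_k=(\mu_k(0)+\alpha\mu_k(k))/(1+\alpha)$, which gives \eqref{explicit}.

\begin{prp}\label{speed}
Almost-surely, for every $k\geq1$,
\[\lim_{n\to\pm\infty}\frac{c_k(g^n,\omega)}{n}=\chi_k(g):=a_ka_Jb_{k\wedge J}\,(v_kt-x).\]
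If $K=\infty$, then $a_\infty$ is the density of $\infty$-slots, and $\sum_kk^2m_k<\infty$.
\end{prp}
\begin{proof}
The limit exists by the ergodic theorem. It is unchanged when $\omega$ is replaced by $T_1\omega$, because the cocycle changes by at most $2k$. So it is the constant $\mathbf{E}c_k(g,\cdot)$, which is additive in $g$.

Apply \eqref{bethe} to $T_1^n$ and divide by $n$. The left-hand side is $o(n)$ by \eqref{rbound}, and $Z_k(d)/d\to m_k$ as $|d|\to\infty$. We obtain
\begin{equation}\label{arec}
a_{k-1}-2a_k+a_{k+1}=2m_ka_k,\qquad k\geq1,
\end{equation}
where the value $a_0=1$ accounts for the exponent of $T_1$.

Suppose for the moment that $K=\infty$, and let $a_*>0$ be the density of $\infty$-slots. For every $l$, the sum of $\omega$ over the $l$-slots in $(0,n]$ is $S_n+o(n)$. Hence $a_l-a_*$ is twice the density of $l$-slots that contain a ball. At such a slot, $W^{(\infty)}>l$. Since $W^{(\infty)}_0$ is integrable, $\sum_l(a_l-a_*)<\infty$, and in particular $a_\infty=a_*$. By \eqref{arec}, $a_l-a_\infty=2\sum_{k>l}(k-l)m_ka_k$. Summing over $l$ gives $\sum_kk^2m_k<\infty$.

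Now let $L\in\{J,K\}$ and $A_k:=\mathbf{E}c_k(T_L,\cdot)$. Applying \eqref{bethe} to $T_L^n$ gives
\[A_{k-1}-2A_k+A_{k+1}=2m_kA_k-\one_{\{k=L\}},\qquad A_0=0.\]
By definition $A_1=\PP(0\text{ is an $L$-slot})$. Since the limit is $T_1$-invariant, $A_1$ also equals $\PP(1\text{ is an $L$-slot})$, and so $A_1=a_L$. These relations determine $(A_k)$. By \eqref{arec}, they are satisfied by $A_k=a_ka_Lb_{k\wedge L}$.
\end{proof}

\section{Entropy}\label{entsec}

We write $H$ for Shannon entropy. A variable in $\Z_+$ with mean at most $m$ has entropy at most $\phi(m):=(1+m)\log(1+m)-m\log m$. If $K=\infty$, Proposition \ref{speed} implies that
\begin{equation}\label{tail}
\sum_kk\,\phi(Cm_k)<\infty\qquad\text{for every }C<\infty.
\end{equation}
For a real interval $I$, we write $y_k[NI]$ for the restriction of $y_k$ to $NI\cap\Z$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $H_k$ be the entropy rate of the tape $y_k$. Thus $H_k=h_k$ for $k<K$, and $H_K=h_K+e_K$, where $e_K$ is the entropy rate of $\omega^{(K)}$. We first show that
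\begin{equation}\label{tapes}
\Ent(g)=\sum_{k\leq K}H_k|\chi_k(g)|.
\end{equation}
Fix $\varepsilon>0$ and a finite $l$, with $l=K$ if $K<\infty$.

For the upper bound, let $f$ be an observable, with associated set $B$, and let $U_N:=(f(g^n\omega))_{0\leq n<N}$. Since $f$ is finite-valued and $\Xi$ is countably-valued, $H(U_N)=H(U_N\,|\,\Xi)+o(N)$. By bounded convergence, it is enough to estimate $H(U_N\,|\,\Xi=\xi)$ for each value $\xi$ of positive probability.

For $k\leq l$, let $I_k$ be the interval between $0$ and $-\chi_k(g)$, enlarged by $\varepsilon$ at each end. For $l<k<K$, let $I_k=[-2k|g|,2k|g|]$. With probability tending to one, $-c_k(ug^n,\omega)\in NI_k$ for all $k$, all $u\in B$ and all $0\leq n<N$. On this event, $U_N$ is determined by $\Xi$ and the words $y_k[NI_k]$, by Corollary \ref{local}(a). So Fano's inequality and Lemma \ref{law} give
\begin{equation}\label{upper}
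\limsup_{N\to\infty}\frac{H(U_N\,|\,\Xi=\xi)}{N}\leq\sum_{k\leq l}H_k(|\chi_k(g)|+2\varepsilon)+4|g|\sum_{l<k<K}k\,\phi(Cm_k),
\end{equation}
with $C=2$. Let $\varepsilon\to0$, and then, if $K=\infty$, let $l\to\infty$ using \eqref{tail}. Taking the supremum over $f$ gives the upper bound in \eqref{tapes}.

For the lower bound, let $\bar y_k$ be $y_k$ with $\zeta_k$ replaced by $\zeta_k\wedge M$, and let $\bar H_k$ be its entropy rate. Redefine $I_k$ as the interval between $0$ and $-(1-\varepsilon)\chi_k(g)$. Consider the finite-valued function that records, for each $k\leq l$, the number $c_k(g,\omega)$ and the restriction of $\bar y_k$ to $[-k|g|,k|g|]$. By \eqref{iterate}, its first $N$ values along the orbit determine $\bar y_k$ between $0$ and $-c_k(g^N,\omega)$. With probability tending to one, they therefore determine all the words $\bar y_k[NI_k]$. By Lemma \ref{law},
\begin{equation}\label{additive}
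H\bigl((\bar y_k[NI_k])_{k\leq l}\bigr)=N\sum_{k\leq l}\bar H_k|I_k|+o(N).
\end{equation}
Hence $\Ent(g)\geq(1-\varepsilon)\sum_{k\leq l}\bar H_k|\chi_k(g)|$. Letting $M\to\infty$ and $\varepsilon\to0$, and $l\to\infty$ if $K=\infty$, proves \eqref{tapes}.

For $K=\infty$, this is \eqref{pesin}. For $K<\infty$, Section \ref{detsec} applies to the same $\Omega$ and $g$ with any finite number $K'\geq K$ of tapes. The argument above then gives
\[\Ent(g)=\sum_{k\leq K'}h_k|\chi_k(g)|+e_{K'}|\chi_{K'}(g)|.\]
For $k\geq K$, $\chi_k(g)$ is a constant multiple of $a_k$. So the last term vanishes as $K'\to\infty$ if $a_\infty=0$. If $a_\infty>0$, then the frequency $1-a_{k+1}/a_k$ of sign changes in $\omega^{(k)}$ tends to zero, and hence so does $e_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\omega_n=2\eta_n-1$. By the ergodic theorem, $\mathbf{Q}(\Omega)=1$. Conditional on $0$ being a $k$-slot, the sequence $\zeta_k$ is stationary and ergodic, being a factor of an induced transformation. Call its law $\nu_k$. Let $m_k$ be its mean, which is finite by \eqref{gap}, and $h_k$ its entropy rate. The law of $\zeta_k$ under $\mathbf{Q}$ is absolutely continuous with respect to $\nu_k$. The proof of Proposition \ref{speed} applies to $\mathbf{Q}$ without change, and so it remains to justify \eqref{upper} and \eqref{additive}.

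For \eqref{upper}, condition also on the position $-j$ of the last $\infty$-slot in $(-\infty,0]$. The last $k$-slot then lies in $[-j,0]$. So the conditional law of $\zeta_k$ is at most $C\nu_k$, where $C$ depends on the conditioning but not on $k$. The terms with $k>l$ are thus bounded as before. For $k\leq l$, the conditional entropy of $\zeta_k[NI_k]$ is at most the conditional mean of $-\log\nu_k(\zeta_k[NI_k])$. This is $Nh_k|I_k|+o(N)$ by the $L^1$ Shannon--McMillan theorem.

For \eqref{additive}, absolute continuity gives $H(\bar y_k[NI_k])=N\bar H_k|I_k|+o(N)$ for each $k$. We must show that these entropies add, up to $o(N)$. By $T$-invariance, we may read the words from $T^{\tau N}\omega$ instead of $\omega$, for any fixed $\tau\in\N$. Call the resulting words $V_k$. Since the $v_k$ are distinct, for large $\tau$ the intervals $a_k^{-1}I_k-\tau v_k$, $k\leq l$, have disjoint neighbourhoods $I'_k$, which we take to be bounded intervals.

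By Proposition \ref{speed}, with probability tending to one, $V_k$ is a piece of $\zeta_k(\omega)$ whose slots lie in $NI'_k$. It is then determined by $\omega[NI'_k]$, the loads $W^{(k-1)}$ and $W^{(k)}$ at the left end of this interval, and the location of its first slot. Hence $H(V_k\,|\,\omega[NI'_k])=o(N)$. On the other hand,
\[\sum_{k\leq l}H(\omega[NI'_k])-H\bigl((\omega[NI'_k])_{k\leq l}\bigr)=o(N)\]
for any stationary sequence, as one sees by filling the gaps between the intervals and using subadditivity. By the data processing inequality, the same holds for the words $V_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
We have $\Ent(\theta)=H(\mu_J)$ and $\Ent(T)=H(\mu_K)$. Since $\mu_L$ strictly majorises $\mu_M$ for $L<M$, the entropy $H(\mu_L)$ is strictly increasing in $L$. So the action determines which capacity is the smaller, and by duality we may assume $J<K$. By \eqref{pesin}, the action determines the set of speeds. It therefore determines $K-J$ and the smallest speed $v_J$.

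Write $\alpha=e^{-2\lambda}$. Then
\[v_J=\frac{a_K}{a_J}=\frac{\tanh((J+1)\lambda)}{\tanh((K+1)\lambda)},\]
with the limiting interpretation if $\lambda=0$ or $K=\infty$. For fixed $K-J$, this is strictly increasing in $J$, because $\log\tanh$ is increasing and strictly concave. It is strictly increasing in $\lambda$, because $z/\sinh z$ is decreasing. In contrast, $H(\mu_J)$ is strictly increasing in $J$ and strictly decreasing in $\lambda$. Hence $v_J$ and $H(\mu_J)$ together determine $J$ and $\lambda$. The last claim follows from duality.
\end{proof}

\section{Kolmogorov and Bernoulli properties}\label{ksec}

We use the following standard facts; see \cite{Glasner,Orn}. The past and future tail $\sigma$-fields of a finite-valued stationary process agree up to null sets. If they are trivial for an increasing sequence of finite partitions that generates the $\sigma$-field, then the map has the Kolmogorov property. If the processes of these partitions are weak Bernoulli (absolutely regular), then the map is Bernoulli.

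\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $J'$ be the first admissible capacity after $J$. Then $J'\leq K$ and $v_J<v_{J'}$. So $\chi_l(g)\neq0$ for some $l\in\{J,J'\}$. Replacing $g$ by its inverse if necessary, we assume $\chi_l(g)>0$.

Let $f$ be an observable, and let $\Psi_i$ be as in Corollary \ref{local}(b). Almost-surely, $c_l(ug^n,\omega)\to\pm\infty$ as $n\to\pm\infty$ for each fixed $u$. Therefore, for all large $n$,
\[f(g^{-n}\Psi_i\omega)=f(g^{-n}\omega)\qquad\text{and}\qquad f(g^nT_l^2\Psi_i\omega)=f(g^n\omega).\]
By Lemma \ref{law}, the law of $\Psi_i\omega$ is equivalent to the restriction of $\PP$ to $\{\zeta_l(-i)\geq1\}$. In particular, preimages of null sets under $\Psi_i$ and under $T_l^2\Psi_i$ are null.

Let $A$ be a tail event of $(f(g^n\omega))_{n\in\Z}$. Viewing it first as a past tail event and then as a future one, we find that
\[\one_A(\Psi_i\omega)=\one_A(\omega)=\one_A(T_l^2\Psi_i\omega),\qquad\PP\text{-a.s.}\]
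So $\one_A=\one_A\circ T_l^2$ almost-surely on $\{\zeta_l(-i)\geq1\}$. The union of these events over $i\geq1$ has full measure, and so $A$ is invariant under $T_l^2$. Since $T_l$ is Bernoulli by Proposition \ref{dual}, $A$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
If $t=0$, then $g$ is a power of a Bernoulli shift. Suppose $t\neq0$, and let $f$ be an observable, with associated set $B$. By assumption, no $\chi_k(g)$ vanishes. We claim that, almost-surely, for all large $|n|$,
\begin{equation}\label{signs}
n\,\chi_k(g)\,c_k(ug^n,\omega)\geq0\qquad\text{for all }u\in B\text{ and all finite }k\leq K.
\end{equation}
For $K<\infty$, this follows from Proposition \ref{speed}. For $K=\infty$ we have $v_k\to\infty$, so there is an $l\geq J$ such that $\chi_k(g)$ has the sign of $t$ for all $k\geq l$. Proposition \ref{speed} deals with $k\leq l$, and Corollary \ref{local}(c) then deals with $k>l$.

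Call the half of $y_k$ on the side of $-\chi_k(g)$ its \emph{forward} half, and call the other one its \emph{backward} half. Put $X_N^\pm:=(f(g^{\pm n}\omega))_{n\geq N}$. By \eqref{signs} and Corollary \ref{local}(a), with probability tending to one as $N\to\infty$, $X_N^+$ equals a function of $\Xi$ and the forward halves. Likewise, $X_N^-$ equals a function of $\Xi$ and the backward halves. These two families are independent given $\Xi$.

Thus, for each value $\xi$ of positive probability, the law of $(X_N^-,X_N^+)$ given $\Xi=\xi$ is asymptotically the product of its marginals, in total variation. By part (a) and reverse martingale convergence, each marginal is asymptotically equal to the unconditional one. Summing over $\xi$ shows that the law of $(X_N^-,X_N^+)$ is itself asymptotically the product of its marginals. This is the weak Bernoulli property.
\end{proof}

\section{Failure of the Bernoulli property at soliton speeds}\label{nonsec}

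In this section $x=v_kt$, so that $\chi_k(g)=0$ and $x\neq0$. Since $v_1=\dots=v_J$, we may assume that either $k=1$ or $k>J$. The $k$th component now moves with no drift. We first show that the solitons of other sizes keep it from standing still.

\begin{lmm}\label{anti}
There are $\gamma\in(0,1)$ and $C<\infty$ such that $\PP(|c_k(g^n,\omega)|\leq n^\gamma)\leq Cn^{-\gamma}$ for all $n\geq1$.
\end{lmm}
\begin{proof}
We may take $n$ large. Let $k_*:=\max\{k,J+1\}$ and $R_l:=n^{2\gamma4^l}$, where $\gamma$ is so small that $R_{k_*}\leq n^{1/2}$. Write $c_l=c_l(g^n,\omega)$. We use three facts.

First, by Lemma \ref{law}, outside an event of probability $O(1/n)$ we have $\zeta_l(i)\leq(\log n)^2$ for all $l\leq k_*$ and $|i|\leq n^2$. Let $E$ be the event that these bounds hold and $|c_k|\leq n^\gamma$. On $E$, each $Z_l$ is $(\log n)^2$-Lipschitz on $[-n^2,n^2]$, and \eqref{rbound} and \eqref{bethe} give
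\begin{equation}\label{approx}
c_{l-1}+c_{l+1}+ng_l=2c_l+2Z_l(c_l)+O((\log n)^2),\qquad1\leq l\leq k_*.
\end{equation}
Secondly, by \eqref{iterate}, $c_{l+1}=\Gamma_l(c_l)$, where $\Gamma_l$ is a $1$-Lipschitz function determined by $\omega^{(l)}$. Thirdly, the point probabilities of a sum of $j$ independent geometric variables with parameters in $\{q_l^0,q_l^1\}$ are $O(j^{-1/2})$. So if $U$ and $V$ are integer-valued functions of $\omega^{(l)}$, then Lemma \ref{law} gives
\begin{equation}\label{ball}
\PP\bigl(|2Z_l(U)-V|\leq R,\ |U|\geq R^4\bigr)\leq C/R,\qquad R\geq2.
\end{equation}

Suppose $k=1$, and write $\approx$ for equality up to $n^\gamma(\log n)^{O(1)}$. On $E$, using \eqref{approx} for $l=1,\dots,J$ in turn gives $c_l\approx0$ for $l\leq J$, and $c_{J+1}\approx nx$. The equation for $l=J+1$ then gives
\[2Z_{J+1}(nx)\approx\Gamma_{J+1}(nx)+ng_{J+1}-2nx.\]
By \eqref{ball} with $R=R_0$, we have $\PP(E)\leq Cn^{-2\gamma}$.

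Suppose $k>J$. Define $\hat c_k:=0$, $\hat c_{k+1}:=\Gamma_k(0)$, and, for $l=k,\dots,1$,
\[\hat c_{l-1}:=2\hat c_l+2Z_l(\hat c_l)-\hat c_{l+1}-ng_l.\]
Both $\hat c_l$ and $\hat c_{l+1}$ are functions of $\omega^{(l)}$. On $E$, downward induction using \eqref{approx} gives $\hat c_l\approx c_l$ for all $l\leq k+1$, and in particular $|\hat c_0|\leq R_0$. We cannot have $|\hat c_l|\leq R_l$ for all $l\leq k$, since \eqref{approx} at $l=J$ would then give $n|x|=o(n)$. So on $E$ there is an $l\in\{1,\dots,k\}$ with $|\hat c_{l-1}|\leq R_{l-1}$ and $|\hat c_l|>R_{l-1}^4$. By \eqref{ball}, we again have $\PP(E)\leq Cn^{-2\gamma}$.
\end{proof}

What follows is a version of Kalikow's multi-scale argument \cite{Kal}, arranged so that it needs no independence between the walk and the scenery.

\begin{proof}[Proof of Theorem \ref{main}(d)]
Put $z_n:=-c_k(g^n,\omega)$ and $Y(i):=\one_{\{\zeta_k(i)=0\}}$. The steps of $z$ are stationary and bounded by $C_0:=k|g|$. By Lemma \ref{law}, there is a $\rho<1$ such that
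\begin{equation}\label{scenery}
\PP(Y\text{ takes prescribed values at $j$ given sites})\leq\rho^{j-1}.
\end{equation}
For a large integer $M\geq10C_0$, consider the finite-valued stationary process
\[X_n:=\bigl(z_{n+1}-z_n,\ (Y(z_n+i))_{|i|\leq M}\bigr).\]

\emph{Step 1: the past of $X$ determines $Y$.} It is enough to show that $(z_n)_{n\leq0}$ is unbounded both above and below. Suppose $\Lambda:=\sup_{n\leq0}z_n$ is finite with positive probability, and hence almost-surely, by ergodicity. The function $\Lambda-z_{-1}-\Lambda\circ g^{-1}$ is non-negative. Its ergodic averages $(\Lambda-z_{-n}-\Lambda\circ g^{-n})/n$ tend to zero in probability, since $\chi_k(g)=0$. So it vanishes, and the variables $z_{-n}=\Lambda-\Lambda\circ g^{-n}$ are tight. This contradicts Lemma \ref{anti}. The same argument applies to $-z$.

Assume now that $g$ is loosely Bernoulli. Then so is the process $X$ \cite{ORW}. By the definition of this property, for arbitrarily large $N$ we can couple two copies $X,\tilde X$, with independent pasts, so that the following has probability at least $\frac34$: there are a set $\mathcal{D}\subseteq\{0,\dots,N-1\}$ of size at least $N/2$, and a strictly increasing map $\varphi:\mathcal{D}\to\{0,\dots,N-1\}$, with $X_n=\tilde X_{\varphi(n)}$ for all $n\in\mathcal{D}$. By Step 1, $Y$ and $\tilde Y$ are independent. We show that this is impossible when $M$ is large.

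\emph{Step 2: removing bad blocks.} Fix an integer $\kappa\geq4/\gamma$, and put $w:=2\kappa$, $N_j:=M^{\kappa^j}$ and $\varepsilon_j:=2^{-j-4}$. A \emph{$j$-block} is a set of times $[iN_j,(i+1)N_j)\cap\Z$ with $i\in\Z$. We take $N\geq N_1$.

For $j\geq1$, call a $j$-block \emph{crowded} if, for some $z\in\Z$, at least a fraction $\varepsilon_j/w$ of its times $n$ satisfy $|z_n-z|\leq5C_0N_{j-1}$. In that case, at least a fraction $(\varepsilon_j/w)^2$ of its ordered pairs of times satisfy
\[|z_n-z_{n'}|\leq10C_0N_{j-1}\leq N_j^{\gamma/2}.\]
Apply Lemma \ref{anti} to the pairs with $|n-n'|\geq N_j^{1/2}$; the other pairs form a fraction $O(N_j^{-1/2})$. Markov's inequality then shows that a $j$-block is crowded with probability at most $C4^jN_j^{-\gamma/2}$. The sum of these bounds over $j$ tends to zero as $M\to\infty$. So for large $M$, with probability at least $\frac34$, at most $N/8$ times in $[0,N)$ lie in a crowded block.

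For $j\geq1$, call a $j$-block \emph{stretched} if the image under $\varphi$ of its intersection with $\mathcal{D}$ has diameter greater than $N_j^2$. Since $\varphi$ is increasing, there are at most $N/N_j^2$ stretched $j$-blocks. Together, the stretched blocks cover at most $N\sum_{j\geq1}N_j^{-1}\leq N/8$ times.

Let $\mathcal{D}^*$ be the set of times in $\mathcal{D}$ that lie in no crowded or stretched block. With probability at least $\frac12$, the matching exists and $|\mathcal{D}^*|\geq N/4$. We work on this event.

\emph{Step 3: a tree of matched times.} Let $s$ be the largest integer with $N_s\leq N$. Some $s$-block contains $\mathcal{D}^*$ with density at least $\frac18$, and we select it.

Suppose a selected $j$-block, $j\geq1$, has $\mathcal{D}^*$-density at least $d>\varepsilon_j$. At least a fraction $\varepsilon_j$ of its $(j-1)$-blocks have density at least $d-\varepsilon_j$. From these we select $w$, one at a time, so that the values of $z$ at their initial times differ pairwise by more than $4C_0N_{j-1}$. This is possible because the $j$-block is not crowded, so each choice rules out less than a fraction $\varepsilon_j/w$ of its $(j-1)$-blocks.

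As $\sum_{j\geq1}\varepsilon_j=\frac1{16}$, this procedure ends with $w^s$ $0$-blocks that all meet $\mathcal{D}^*$. Choose one time of $\mathcal{D}^*$ in each, and list these as $t_1<\dots<t_{w^s}$. The positions $z_{t_i}$ differ pairwise by more than $2C_0M$. So the windows $[z_{t_i}-M,z_{t_i}+M]$ are disjoint. On the $i$th window, $Y$ agrees with $\tilde Y$ read around $\tilde z_{\varphi(t_i)}$.

\emph{Step 4: counting.} We bound the number of possible lists $(z_{t_i},\tilde z_{\varphi(t_i)})_{i\leq w^s}$. The first entry has at most $(3C_0N)^2$ values. Suppose the smallest selected block containing $t_i$ and $t_{i+1}$ has level $j$. This level is determined by $i$, and it equals $j$ for fewer than $w^{s-j+1}$ values of $i$. The block is not stretched, so entry $i+1$ has at most $(3C_0N_j^2)^2$ values given entry $i$. Since $\log N\leq\kappa^{s+1}\log M$ and $w=2\kappa$, the logarithm of the number of lists is at most
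\[2\log(3C_0N)+2\sum_{j=1}^sw^{s-j+1}\log(3C_0N_j^2)\leq C_1w^s\log M,\]
where $C_1$ does not depend on $M$ or $N$.

Fix a list with disjoint windows, and condition on $\tilde Y$. By independence and \eqref{scenery}, the required agreement has probability at most $\rho^{2Mw^s}$. Hence
\[\tfrac12\leq\exp\bigl(w^s(C_1\log M+2M\log\rho)\bigr).\]
This is false for large $M$, and the proof is complete.
\end{proof}

\end{document}
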